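\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\widehat{\mathbb C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\diff}{\mathfrak{diff}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Diffeomorphisms of Julia sets and algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every non-smooth Julia set has a countable and discrete group of $\mathcal C^1$-diffeomorphisms. A local version of this fact identifies the $\mathcal C^1$-diffeomorphisms between pieces of two Julia sets, when one map is topologically Collet--Eckmann or geometrically finite, or when both are polynomials with disconnected Julia sets. On an open dense subset of the Julia set such a diffeomorphism is the restriction of a branch of a preperiodic algebraic curve, up to complex conjugation. For hyperbolic maps this holds at every point. This answers, for these maps, the $\mathcal C^1$ case of a question of Ji and Xie. We recover Thompson's group $V$ from every disconnected quadratic Julia set.
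\end{abstract}

\section{Introduction}

The study of conformal symmetries of Julia sets goes back to Baker and Eremenko \cite{BE}, Levin \cite{Lev}, and Levin and Przytycki \cite{LP}. Local conformal maps between two Julia sets were considered later by Luo \cite{Luo}, by Dujardin, Favre and Gauthier \cite{DFG}, and by Ji and Xie \cite{JX}. The purpose of this paper is to describe the maps between Julia sets which are only assumed to be of class $\mathcal C^1$.

All rational maps denoted by $f$ or $g$ have degree at least two. The Julia set $J_f\subset\Sph$ is called \emph{smooth} if it is the whole sphere, a circle or an arc of a circle. We only deal with non-smooth Julia sets. They are nowhere dense, but they need not be porous and may have positive area.

Ji and Xie ask for a classification of the local holomorphic, real analytic and $\mathcal C^1$ diffeomorphisms between Julia sets (\cite{JX}, Question 1.1). They expect these to come from algebraic correspondences, and they prove it in the first two categories under a hypothesis of non-uniform hyperbolicity or a measure theoretic one. In the $\mathcal C^1$ category they obtain a periodic algebraic curve relating the two rational maps, but no description of the diffeomorphism. They point out that they cannot even show that its graph meets the curve (\cite{JX}, Remark 1.15). This is the problem we address.

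\section*{A. General countability statements}

\subsection{The diffeomorphism group of a Julia set}

\begin{definition}
Let $\Diff^1(\Sph,J)$ be the group of $\mathcal C^1$-diffeomorphisms of the sphere which send $J$ onto itself. The group of their restrictions to $J$, with the quotient topology, is denoted by $\diff^1(J)$. The orientation preserving diffeomorphisms induce the subgroup $\diff^{1,+}(J)$.
\end{definition}

Funar and Neretin \cite{FN} proved that the analogous group of a sparse Cantor subset of the line is discrete and countable, and they identified it with a Thompson group for many self-similar sets. Our first result needs no hypothesis on the dynamics.

\begin{theorem}\label{discrete}
Let $J$ be a non-smooth Julia set. Every element of $\Diff^1(\Sph,J)$ which is sufficiently $\mathcal C^1$-close to the identity fixes $J$ pointwise. In particular $\diff^1(J)$ is discrete and countable.
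\end{theorem}

The corresponding local statement for conformal maps is Levin's theorem \cite{Lev}, which was extended to real analytic maps in \cite{JX}. Both use analytic continuation, which is not available here.

We use instead the idea of \cite{FN}. A map with derivative close to $1$ cannot move a point of a sparse Cantor set, because at the scale of the displacement it meets a gap which it is unable to cross. For us the role of a gap is played by a small disk which some iterate of $f$ blows up to unit size in a controlled way. The new difficulty is that such disks do not exist at all places and scales. We overcome it by a descent on escape times (Lemma \ref{chains}), related to the rescaling lemma of Zalcman \cite{Zal}.

\section*{B. Specific families of Julia sets}

\subsection{Local diffeomorphisms}

\begin{definition}
A \emph{local diffeomorphism from $J_f$ to $J_g$} is a $\mathcal C^1$-diffeomorphism $h$ from a connected open set $U$ meeting $J_f$ onto an open subset of $\Sph$, such that $h^{-1}(J_g)=J_f\cap U$. It is \emph{dynamical} if it is holomorphic and its graph lies on an irreducible algebraic curve in $\Sph\times\Sph$ which is preperiodic under $(f^a,g^b)$, for some $a,b\ge 1$.
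\end{definition}

One can modify $h$ freely on the Fatou set, so only its restriction to $J_f$ can be rigid. If $h$ reverses the orientation, we compose it with the complex conjugation and replace $g$ by its conjugate. It is therefore enough to consider orientation preserving maps. The dynamical notions in the next statement are recalled in section \ref{prelim}.

\begin{theorem}\label{main}
Let $J_f$ and $J_g$ be non-smooth, and assume one of the following:
\begin{enumerate}
\item[(a)] $f$ is topologically Collet--Eckmann;
\item[(b)] for some $\rho>0$, the points of $J_f$ which are not $\rho$-conical form a set of Hausdorff dimension zero, as is the case when $f$ is geometrically finite;
\item[(c)] $f$ and $g$ are polynomials and $J_f$ is disconnected.
\end{enumerate}
Let $h:U\to\Sph$ be an orientation preserving local diffeomorphism from $J_f$ to $J_g$. Then there is a relatively open dense subset $\Omega\subset J_f\cap U$ such that, near each point of $\Omega$, the map $h$ agrees on $J_f$ with a dynamical local diffeomorphism. If $J_f$ is not contained in a circle, the derivative of $h$ is $\C$-linear at every point of $J_f\cap U$.
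\end{theorem}

In cases (a) and (b) the map $g$ is arbitrary. In case (c) there is no hyperbolicity assumption on either map. One cannot take $\Omega=J_f\cap U$ in general, as the example of section \ref{example} shows. However, we have:

\begin{theorem}\label{hyperbolic}
If $f$ and $g$ are hyperbolic, Theorem \ref{main} holds with $\Omega=J_f\cap U$.
\end{theorem}

\begin{remark}
We do not settle the question of Ji and Xie for arbitrary rational maps. Condition (b) is their hypothesis of non-uniform hyperbolicity, with the additional requirement that $\rho$ be independent of the point. For postcritically finite maps with Sierpi\'nski carpet Julia sets, a rigidity theorem for all quasisymmetries was proved by Bonk, Lyubich and Merenkov \cite{BLM}, by different methods.
\end{remark}

\subsection{Quadratic polynomials}

Write $J_c$ for the Julia set of $z^2+c$.

\begin{corollary}\label{quadratic}
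\begin{enumerate}
\item If $c$ is outside the Mandelbrot set, then $\diff^{1,+}(J_c)$ is isomorphic to Thompson's group $V$.
\item If $c\neq 0$ and $z^2+c$ has a finite attracting fixed point, then $\diff^{1,+}(J_c)$ is isomorphic to $\Z[\frac12]/\Z$.
\end{enumerate}
\end{corollary}

The first item is a non-linear counterpart of the description of the diffeomorphisms of central Cantor sets in \cite{BMPV,FN}.

\section{Definitions and known results}\label{prelim}

We refer to \cite{Mil} for the basic theory. Unless otherwise stated, distances are chordal and the sphere has diameter $1$. For $x\in\Sph$ fix a rotation $R_x$ sending $0$ to $x$, and put
\[
c_{x,r}(\zeta)=R_x(r\zeta),\qquad B(x,r)=c_{x,r}(\D).
\]
Thus $B(x,r)$ is the round disk of center $x$ and radius $r/\sqrt{1+r^2}$. A map $\varphi$ defined on an open set $O$ \emph{preserves} $J$ if $\varphi^{-1}(J)=J\cap O$. We pass to subsequences without changing notation.

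\subsection{Classes of rational maps}

The map $f$ is \emph{topologically Collet--Eckmann} if there are $\rho>0$ and $\lambda>1$ such that all components of $f^{-n}(B(x,\rho))$ have diameter at most $\lambda^{-n}$, for all $x\in J_f$ and $n\ge1$. This is one of the equivalent definitions in \cite{PRS}. Hyperbolic maps have this property.

A point $x\in J_f$ is \emph{$\rho$-conical} if, for infinitely many $n$, the map $f^n$ sends a neighborhood of $x$ biholomorphically onto $B(f^n(x),\rho)$. It is \emph{conical} if this holds for some $\rho>0$.

The map $f$ is \emph{geometrically finite} if its critical points in $J_f$ have finite orbits. The closure $P$ of the postcritical set then meets $J_f$ in a finite set, whose cycles are repelling or parabolic (see \cite{McM}). An orbit in $J_f$ which never lands on $P$ returns infinitely often to a fixed compact subset of $J_f\setminus P$. Hence, for some $\rho$, all but countably many points of $J_f$ are $\rho$-conical.

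\subsection{Results used in the proofs}

Let $J_f$ and $J_g$ be non-smooth.
\begin{enumerate}
\item[(K1)] (Levin \cite{Lev}, in the form of \cite{JX}, Thm.~3.1.) If injective holomorphic maps $\sigma_k$, defined on a disk meeting $J_f$, preserve $J_f$ and converge to the identity, then $\sigma_k=\id$ for large $k$.
\item[(K2)] (Eremenko and van Strien \cite{EvS}.) If a non-empty relatively open subset of a Julia set lies on a $\mathcal C^1$ curve, then the Julia set is contained in a circle.
\item[(K3)] (Ji and Xie \cite{JX}, Thm.~1.10 and Cor.~1.16.) Suppose that the non-conical points of $J_f$ form a set of Hausdorff dimension zero, which holds if $f$ is topologically Collet--Eckmann, or that $f,g$ are polynomials and $J_f$ is disconnected. Then every holomorphic local diffeomorphism from $J_f$ to $J_g$ defined on a round disk is dynamical.
\item[(K4)] (Ma\~n\'e and da Rocha \cite{MdR}.) Julia sets are uniformly perfect.
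\item[(K5)] (Qiu and Yin \cite{QY}.) A disconnected polynomial Julia set has components reduced to a point. Their preimages are dense, so every open set meeting the Julia set contains the closure of a Jordan domain which meets the Julia set and whose boundary does not.
\end{enumerate}

\subsection{Escape times and good disks}

Let $L\geq1$ be a Lipschitz constant for $f$, and fix $0<\theta\le 1/(2L)$, as small as we wish. For $x\in J_f$ the \emph{escape time}
\[
T_f(x,r)=\min\{n\ge0:\ \diam f^n(B(x,r))\ge\theta\}
\]
is finite, by Montel's theorem. For $r\le 1/4$ we have
\begin{equation}\label{bounded}
\diam f^n(B(x,r))\le 1/2\qquad\text{whenever } n\le T_f(x,r).
\end{equation}

\begin{definition}
A sequence of disks $B(x_k,r_k)$, with $x_k\in J_f$ and $r_k\to0$, is \emph{expandable} if there are integers $n_k$ such that $f^{n_k}\circ c_{x_k,r_k}$ converges locally uniformly on $\D$ to a non-constant map.

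A disk $B(x,r)$ with $x\in J_f$ is \emph{$\delta$-good} if, for some $n$,
\[
\diam f^n(B(x,r))\le 1/2,\qquad \diam f^n(B(x,r/2))\ge\delta.
\]
The point $x$ is \emph{$\delta$-regular} if it is the center of arbitrarily small $\delta$-good disks.
\end{definition}

By Montel's theorem, a sequence of $\delta$-good disks with radii tending to $0$ has an expandable subsequence.

\begin{lemma}\label{linear}
Let $\xi\in J_f$ and $\eta\in J_g$ satisfy $T_f(\xi,r)+T_g(\eta,r)\le C\log_2(1/r)$ for all small $r$. Then there are arbitrarily small $r$ such that $B(\xi,r)$ is $\delta$-good for $f$ and $B(\eta,r)$ is $\delta$-good for $g$. Here $\delta>0$ does not depend on $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
The sequences $T_f(\xi,2^{-j})$ and $T_g(\eta,2^{-j})$ are non-decreasing, and their sum is at most $Cj$. So for infinitely many $j$ both increase by at most $C+1$ from $j$ to $j+1$. For such $j$ put $r=2^{-j}$ and $n=T_f(\xi,r)$. Then \eqref{bounded} holds, and $\diam f^n(B(\xi,r/2))\ge\theta L^{-C-1}$. The same argument applies to $g$.
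\end{proof}

\begin{lemma}\label{regular}
In cases (a) and (b) of Theorem \ref{main} there is $\delta>0$ such that all points of $J_f$ outside a set of Hausdorff dimension zero are $\delta$-regular.
\end{lemma}

\begin{proof}
In case (a) take $\theta\le\rho/2$. If $1\le n<T_f(x,r)$, then $B(x,r)$ lies in a component of $f^{-n}(B(f^n(x),\rho))$, so that $r\le\lambda^{-n}$. Thus $T_f(x,r)=O(\log (1/r))$ uniformly on $J_f$, and Lemma \ref{linear} applies with $g=f$ and $\eta=\xi=x$.

In case (b) we may decrease $\rho$. The univalent pullbacks of $B(f^n(x),\rho/2)$ at a $\rho$-conical point $x$ shrink to $x$. By Koebe's distortion theorem they contain $\delta$-good disks centered at $x$, with $\delta$ depending only on $\rho$.
\end{proof}

\section{Proof of the countability statements}

In this section $J=J_f$ is non-smooth. We consider $\mathcal C^1$ maps $\varphi_k:O\to\Sph$ which preserve $J$ and converge to the identity, uniformly on the open set $O$ together with their first derivatives.

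\subsection{Preliminaries}

The first lemma is Levin's argument, as adapted to $\mathcal C^1$ maps in (\cite{JX}, Thm.~3.3).

\begin{lemma}\label{repelling}
If $p\in O$ is a repelling periodic point, then $\varphi_k(p)=p$ for large $k$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the multiplier of $p$. In a linearizing coordinate $J$ coincides near $0$ with a closed set $E\subset\C$ such that $\lambda E=E$. Suppose that $a_k=\varphi_k(0)\neq0$ for infinitely many $k$. Given $t>0$, choose integers $l_k$ with $t/|\lambda|<|\lambda^{l_k}a_k|\le t$. Then $l_k\to\infty$.

The maps $z\mapsto\lambda^{l_k}\varphi_k(\lambda^{-l_k}z)$ are defined on disks exhausting $\C$, and their derivatives tend uniformly to the identity. A subsequence converges to the translation by some $a$ with $0<|a|\le t$. These maps and their inverses send points of $E$ into $E$, so $E+a=E$. Since $t$ is arbitrarily small, this contradicts (K1).
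\end{proof}

Let $e_k(z)=\dist(\varphi_k(z),z)$ be the displacement. There are positive numbers $\varepsilon_k\to0$ such that $e_k\le\varepsilon_k$ and $e_k$ is $\varepsilon_k$-Lipschitz on small disks contained in $O$. We will observe $\varphi_k$ at the scale
\[
w_k(z)=e_k(z)/\sqrt{\varepsilon_k}.
\]
This scale is much larger than the displacement. On the other hand $w_k\le\sqrt{\varepsilon_k}$ and $w_k$ is $\sqrt{\varepsilon_k}$-Lipschitz on small disks, so the displacement is almost constant at this scale. A point is \emph{moved} by $\varphi_k$ if $w_k$ is positive there.

\begin{lemma}\label{nodisk}
Let $x_k\in J$ be moved by $\varphi_k$ and stay in a compact subset of $O$. If $r_k/w_k(x_k)$ is bounded away from $0$ and $\infty$, then no subsequence of $B(x_k,r_k)$ is expandable.
\end{lemma}

\begin{proof}
Write $c_k=c_{x_k,r_k}$ and suppose that $u_k=f^{n_k}\circ c_k$ converges to a non-constant map $u$. Then $u(0)\in J$. Since $J$ is perfect and repelling points are dense in it, there is $\zeta\in\D$ such that $u'(\zeta)\ne0$ and $p=u(\zeta)$ is a repelling periodic point. For large $k$ the maps $u_k$ are injective on a fixed neighborhood of $\zeta$, and we denote by $u_k^{-1}$ their inverses near $p$.

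As $e_k(x_k)/r_k\to0$, the maps $\Phi_k=c_k^{-1}\circ\varphi_k\circ c_k$ tend to the identity in the $\mathcal C^1$ topology on $\D$. So do the maps $u_k\circ\Phi_k\circ u_k^{-1}$ on a fixed neighborhood of $p$, and these preserve $J$. By Lemma \ref{repelling} they fix $p$ for large $k$. Hence $\varphi_k$ has a fixed point in $B(x_k,r_k)$, and
\[
e_k(x_k)\le\varepsilon_kr_k=O(\sqrt{\varepsilon_k})\,e_k(x_k).
\]
This is impossible, because $e_k(x_k)>0$.
\end{proof}

The next lemma is the key step. It says that a moved point is never alone: it is joined to the boundary of the domain by a chain of moved points.

\begin{lemma}\label{chains}
Let $K\subset O$ be compact. For large $k$, every point $x_0\in J\cap K$ moved by $\varphi_k$ is the first term of a finite sequence $x_0,\dots,x_m$ of points of $J$ moved by $\varphi_k$, such that $x_m\notin K$ and
\[
x_j\in K,\qquad \dist(x_j,x_{j+1})\le3w_k(x_j)\qquad\text{for } j<m.
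\]
\end{lemma}

\begin{proof}
For a moved point $x\in J$ put $N_k(x)=T_f(x,w_k(x))$. If $x\in K$ and $k$ is large, every $x'$ within distance $3w_k(x)$ of $x$ satisfies $w_k(x')\ge0.9\,w_k(x)$, and so is moved as well. We claim that for large $k$ one of these points lies in $J$ and satisfies $N_k(x')<N_k(x)$. This proves the lemma, since $N_k$ cannot decrease indefinitely.

Suppose that the claim fails at $x_k$, for infinitely many $k$. Put $w=w_k(x_k)$ and $n_k=N_k(x_k)$, and let $z\in B(x_k,2w)$. There are two cases.
\begin{enumerate}
\item If $\dist(z,J)\ge w/4$, then $f^{n_k}$ omits $J$ on $B(z,w/5)$.
\item Otherwise $z$ is within $w/4$ of a point $x'\in J$, and $\dist(x',x_k)\le 3w$. Then $B(z,w/5)\subset B(x',w_k(x'))$ and $n_k\le N_k(x')$. By \eqref{bounded}, the image of $B(z,w/5)$ under $f^{n_k}$ has diameter at most $1/2$.
\end{enumerate}
In both cases the theorems of Montel and Marty bound the spherical derivative of $f^{n_k}$ at $z$ by $C/w$, where $C$ depends only on $J$. Thus the maps $f^{n_k}\circ c_{x_k,2w}$ form a normal family on $\D$. They send $\{|\zeta|<1/2\}$ onto sets of diameter at least $\theta$, so their limits are non-constant. This contradicts Lemma \ref{nodisk}.
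\end{proof}

\subsection{Proof of Theorem \ref{discrete}}

Let $\varphi_k\in\Diff^1(\Sph,J)$ tend to the identity, and apply Lemma \ref{chains} with $K=O=\Sph$. No chain can leave $K$, so for large $k$ no point of $J$ is moved. The pointwise stabilizer of $J$ is therefore an open subgroup of $\Diff^1(\Sph,J)$. The latter is separable and metrizable, so the quotient is discrete and countable. \qed

\subsection{Local discreteness}

For maps defined only locally we have to prevent the chains from reaching the boundary.

\begin{proposition}\label{local}
\begin{enumerate}
\item Let $V$ be a Jordan domain with $\overline V\subset O$ and $\partial V\cap J=\emptyset$. Then $\varphi_k=\id$ on $J\cap V$ for large $k$.
\item Suppose that, for some $\delta>0$, every non-degenerate continuum in $J$ contains a $\delta$-regular point. If $K_0\subset O$ is compact, then $\varphi_k=\id$ on $J\cap K_0$ for large $k$.
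\end{enumerate}
\end{proposition}

\begin{proof}
The first item follows from Lemma \ref{chains} with $K=\overline V$. Indeed, the chains lie in $J$ and their steps tend to $0$, so they cannot cross $\partial V$.

Assume that the second item fails, and take a compact $K\subset O$ containing $K_0$ in its interior. Along a subsequence, Lemma \ref{chains} gives chains $\Gamma_k$ from $K_0$ to the complement of $K$. Their diameters are bounded below and their steps tend to $0$. Call a disk $B(x,r)$ with $x\in J$ \emph{$k$-admissible} if
\begin{enumerate}
\item[(i)] for some $n$ we have $\diam f^n(B(x,r))\le1/2$ and $\diam f^n(B(x,2r/3))\ge\delta$;
\item[(ii)] $B(x,r/4)$ contains a point $z\in\Gamma_k$ with $w_k(z)\le r$.
\end{enumerate}
Let $\rho_k$ be the infimum of the radii $r$ of these disks. It is positive, because $\Gamma_k$ is a finite set of moved points.

We may assume that $\Gamma_k$ converges in the Hausdorff metric. The limit is a non-degenerate continuum in $J$, so it contains a $\delta$-regular point. Any fixed $\delta$-good disk centered at this point is $k$-admissible for all large $k$. Hence $\rho_k\to0$.

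Choose $k$-admissible disks $B(x_k,r_k)$ with $r_k<2\rho_k$, and let $n_k$ and $z_k$ be as in (i) and (ii). We may assume that $u_k=f^{n_k}\circ c_{x_k,r_k}$ converges to a non-constant map $u$. On $B(x_k,r_k)$ we have, uniformly,
\[
w_k/r_k=w_k(z_k)/r_k+o(1)\le1+o(1).
\]
By Lemma \ref{nodisk}, $w_k(x_k)/r_k$ must tend to $0$. Therefore $w_k/r_k\to0$ uniformly on these disks.

The chain $\Gamma_k$ is not contained in $B(x_k,r_k)$. Follow it from $z_k$, forwards or backwards, until it first leaves $B(x_k,r_k/2)$. In the chart $c_{x_k,r_k}$ the steps of this subchain tend to $0$. So a subsequence converges to a non-degenerate continuum $Y\subset\{|\zeta|\le1/2\}$ with $u(Y)\subset J$. Some non-degenerate subcontinuum of $Y$ avoids the critical points of $u$, and its image contains a $\delta$-regular point. Thus there is $\zeta\in Y$ such that $u'(\zeta)\neq0$ and $y=u(\zeta)$ is $\delta$-regular.

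Take a very small $\delta$-good disk $B(y,s)$, and put $t=0.9\,s/u^{\#}(\zeta)$, where $u^{\#}$ is the spherical derivative. We may assume $t<1/2$. There are $\zeta_k\to\zeta$ with $u_k(\zeta_k)=y$, and we set $x_k'=c_{x_k,r_k}(\zeta_k)\in J$. If $s$ is small enough, then for large $k$
\[
f^{n_k}(B(x_k',tr_k))\subset B(y,s),\qquad f^{n_k}(B(x_k',2tr_k/3))\supset B(y,s/2).
\]
Hence $B(x_k',tr_k)$ satisfies (i). It satisfies (ii) for large $k$, since $\zeta\in Y$ and $w_k/r_k\to0$. But $tr_k<\rho_k$, a contradiction.
\end{proof}

By Lemma \ref{regular}, the second item applies in cases (a) and (b) of Theorem \ref{main}. By (K5), the first item applies in case (c), inside any open set meeting $J$.

\section{Diffeomorphisms between specific Julia sets}

\subsection{Proof of Theorem \ref{main}}

We blow up $h$ at a point where both maps expand at the same scales. This step follows \cite{LP} and the use of bi-conical points in \cite{JX}. Proposition \ref{local} will then show that the blow-ups are eventually constant on the Julia set.

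\begin{definition}
A pair $(\xi,\eta)\in J_f\times J_g$ is \emph{synchronous} if there are $r_k\to0$ such that $B(\xi,r_k)$ is expandable for $f$ and $B(\eta,r_k)$ is expandable for $g$.
\end{definition}

\begin{lemma}\label{dense}
The points $\xi$ which are not preperiodic for $f$, and for which $(\xi,h(\xi))$ is synchronous, are dense in $J_f\cap U$.
\end{lemma}

\begin{proof}
We may replace $U$ by a small disk meeting $J_f$ on which $h$ is bi-Lipschitz, and it suffices to find one such point.

\emph{Cases (a) and (b).} The open set $h(U)$ contains a disk $D$ on which some iterate of $g$ has two univalent inverse branches, whose images have disjoint closures in $D$. Their limit set $\Lambda\subset J_g$ has positive Hausdorff dimension. By Koebe's theorem, if $\eta\in\Lambda$ then \emph{every} sequence $B(\eta,r_k)$ with $r_k\to0$ has an expandable subsequence. The set $h^{-1}(\Lambda)$ also has positive dimension. By Lemma \ref{regular} it contains a $\delta$-regular point which is not preperiodic, and this point has the required property.

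\emph{Case (c).} We may assume that $U$ and $h(U)$ are bounded in $\C$, and we use Euclidean distances. Take a Jordan domain $V$ as in (K5), with $\overline V\subset U$. The curves $\partial V$ and $h(\partial V)$ avoid the Julia sets and enclose points of them. By the maximum principle they lie in the basins of infinity of $f$ and $g$. The same is then true of $W$ and $h(W)$, where $W$ is the component of $U\setminus J_f$ containing $\partial V$. Choose $z_0\in W$ very close to a point of $\partial W\cap U\subset J_f$.

Write $d(z)=\dist(z,J_f)$. By (K4) there is $b\in(0,1/2)$ such that $J_f$ meets $\{bs\le|z-x|\le s/2\}$ for all $x\in J_f$ and all small $s$. Put $\tau=b/10$. To a point $z$ with $d=d(z)$ small we associate two successors. Let $x\in J_f$ be nearest to $z$, and take $x'\in J_f$ with $bd\le|x'-x|\le d/2$.
\begin{enumerate}
\item The first successor $z'$ is the point of the segment $[z,x]$ with $d(z')=\tau d$.
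\item For the second one, follow this segment until it meets the circle of center $x$ through $x'$. Then follow the circle towards $x'$, and stop at the first point $z''$ with $d(z'')=\tau d$.
\end{enumerate}
Both paths have length at most $3d$, stay within $2d$ of $z$, and keep a distance at least $\tau d$ from $J_f$. Moreover $|z'-z''|\ge9\tau d$, while all descendants of $z'$ and $z''$ are within $3\tau d$ of $z'$ and $z''$ respectively.

Starting from $z_0$ we obtain a binary tree of paths in $W$, whose infinite branches converge to distinct points of $J_f\cap U$. Choose a branch $z_0,z_1,\dots$ whose limit $\xi$ is not preperiodic. Then $|z_j-\xi|\le3\tau^jd(z_0)$.

Let $G_f,G_g$ be the Green functions. Since $h$ is bi-Lipschitz, Harnack's inequality gives $\gamma>0$, independent of $j$, such that
\[
G_f(z_{j+1})\ge\gamma\, G_f(z_j),\qquad G_g(h(z_{j+1}))\ge\gamma\, G_g(h(z_j)).
\]
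As $G_f\circ f=(\deg f)\,G_f$, the point $z_j$ reaches $\{G_f\ge1\}$ after $O(j)$ iterations, while the orbit of $\xi$ remains in $J_f$. For $\theta$ small this gives $T_f(\xi,r)=O(\log(1/r))$. Similarly $T_g(h(\xi),r)=O(\log(1/r))$, and we conclude by Lemma \ref{linear}.
\end{proof}

Let $(\xi,\eta)$ be synchronous, where $\eta=h(\xi)$. We have non-constant limits
\[
u_k=f^{n_k}\circ c_{\xi,r_k}\to u,\qquad v_k=g^{m_k}\circ c_{\eta,r_k}\to v,
\]
and necessarily $n_k\to\infty$. The maps $A_k=c_{\eta,r_k}^{-1}\circ h\circ c_{\xi,r_k}$ converge in the $\mathcal C^1$ topology, on compact sets, to the derivative $A\in GL^+_2(\R)$ of $h$ at $\xi$ in these charts. Since $J_f$ is perfect, there is $\zeta_0$ close to $0$ with
\[
u(\zeta_0)\in J_f,\qquad u'(\zeta_0)\neq0,\qquad v'(A\zeta_0)\neq0.
\]
Let $u^{-1}$ and $u_k^{-1}$ be the local inverses with values near $\zeta_0$, defined on a small disk $D_0$ centered at $u(\zeta_0)$. The maps $\psi_k=c_{\xi,r_k}\circ u_k^{-1}$ are inverse branches of $f^{n_k}$. Put $H=v\circ A\circ u^{-1}$.

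\begin{lemma}\label{blowup}
There is a disk $D\subset D_0$ meeting $J_f$ such that, for all large $k$,
\begin{equation}\label{exact}
g^{m_k}\circ h\circ\psi_k=H\qquad\text{on } J_f\cap D.
\end{equation}
In cases (a) and (b) we can take $D$ centered at $u(\zeta_0)$. On the disk $\psi_k(D)$ the map $h$ agrees along $J_f$ with a local diffeomorphism from $J_f$ to $J_g$ of the form $\alpha\circ A\circ\beta$, where $\alpha$ and $\beta$ are conformal.
\end{lemma}

\begin{proof}
The maps $h_k=g^{m_k}\circ h\circ\psi_k=v_k\circ A_k\circ u_k^{-1}$ converge to the diffeomorphism $H$ in the $\mathcal C^1$ topology on $D_0$, and they satisfy $h_k^{-1}(J_g)=J_f\cap D_0$. Their inverses converge as well and Julia sets are closed, so $H^{-1}(J_g)=J_f\cap D_0$. Thus, on a smaller concentric disk, the maps $H^{-1}\circ h_k$ preserve $J_f$ and tend to the identity. Proposition \ref{local} gives \eqref{exact}. For the last assertion take $\beta=u^{-1}\circ f^{n_k}$ and $\alpha=c_{\eta,r_k}\circ v_k^{-1}\circ v$, with $v_k^{-1}$ the local inverse having values near $A\zeta_0$.
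\end{proof}

It remains to get rid of the real linear map $A$. The next argument shows that otherwise $f$ would be affine in some coordinate along a non-preperiodic orbit. It is a variant of the theorem of Ji and Xie on linear repellers \cite{JX2}.

\begin{lemma}\label{conformal}
Let $\tilde h=\alpha\circ A\circ\beta$ be a local diffeomorphism from $J_f$ to $J_g$, defined on a disk $U'\subset U$, which agrees with $h$ on $J_f\cap U'$. Here $\alpha,\beta$ are conformal and $A\in GL_2^+(\R)$.
\begin{enumerate}
\item If $J_f$ is contained in a circle, then near each point of $J_f\cap U'$ the map $h$ agrees on $J_f$ with a holomorphic local diffeomorphism from $J_f$ to $J_g$.
\item If $J_f$ is not contained in a circle, then $A$ is $\C$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $J_f$ lies on a circle $C_f$. By (K2), $J_g$ lies on a circle $C_g$. A small arc of $C_f$ around a point of $J_f\cap U'$ is sent by $\tilde h$ to a real analytic arc. This arc meets $C_g$ in a set with an accumulation point, so it is contained in $C_g$. The restriction of $\tilde h$ to the first arc extends to a conformal map $\sigma$, and $\sigma^{-1}(C_g)$ coincides locally with $C_f$. This proves the first item.

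Suppose now that $J_f$ is not contained in a circle and that the Beltrami coefficient of $A$ is non-zero. By (K2), two real analytic maps which agree along $J_f$ on a disk meeting $J_f$ are equal. Choose $\xi\in U'$ as in Lemma \ref{dense}, and apply Lemma \ref{blowup} to $\tilde h$ at $\xi$, with the notation $r_k,n_k,m_k,u,\psi_k,D$ now referring to this point. By \eqref{exact}, the map $g^{m_k}\circ\tilde h\circ\psi_k$ on $D$ is independent of $k$, for large $k$.

Composing $\beta$ with a complex affine map, and adjusting $A$ and $\alpha$, we may assume that $\beta(\xi)=0$ and $(\beta\circ R_\xi)'(0)=1$. Put $b_k=\beta\circ\psi_k$. The Beltrami coefficient of $g^{m_k}\circ\tilde h\circ\psi_k$ is $\kappa\,\overline{b_k'}/b_k'$, where $\kappa\neq0$ is that of $A$. Therefore the holomorphic functions $b_k'/b_l'$ are real, hence constant. So the $b_k$ are affine functions of one another. Since $b_k/r_k\to u^{-1}$, there are complex affine maps $E_k$ with
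\[
u^{-1}=E_k\circ b_k,\qquad E_k(z)=(1+o(1))\,z/r_k+o(1).
\]
Now $f^{n_k}\circ\beta^{-1}\circ b_k=\id$. By analytic continuation,
\begin{equation}\label{affine}
f^{n_k}\circ\beta^{-1}=u\circ E_k\qquad\text{on the disk } E_k^{-1}(\D).
\end{equation}
These disks contain $0$ and shrink to it. Pass to a subsequence such that $n_k$ is increasing and the closure of $E_k^{-1}(\D)$ lies in $E_1^{-1}(\D)$ for $k\ge2$. The affine maps $S_k=E_k\circ E_1^{-1}$ are then expanding, and \eqref{affine} gives
\begin{equation}\label{poincare}
f^{n_k-n_1}\circ u=u\circ S_k\qquad\text{on } S_k^{-1}(\D)\Subset\D.
\end{equation}
Equation \eqref{poincare} for $k=2$ extends $u$ to a meromorphic function on $\C$, and then all these equations hold on $\C$. Hence every $S_k$ preserves $u^{-1}(J_f)$.

The fixed point of $S_k$ lies in $S_k^{-1}(\D)$, so it tends to $E_1(0)$. If all $S_k$ had the same fixed point, it would be $E_1(0)$, and $f^{n_1}(\xi)=u(E_1(0))$ would be periodic. This is excluded by the choice of $\xi$. Thus the commutator of $S_2$ with some $S_k$ is a non-trivial translation. Its conjugates by powers of $S_2$ are arbitrarily small non-trivial translations preserving $u^{-1}(J_f)$. We transport them by $u$, near a non-critical point of $u^{-1}(J_f)$, and obtain a contradiction with (K1).
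\end{proof}

\noindent\emph{End of the proof of Theorem \ref{main}.} By Lemmas \ref{dense}, \ref{blowup} and \ref{conformal}, every open subset of $U$ which meets $J_f$ contains a round disk meeting $J_f$, on which $h$ agrees along $J_f$ with a holomorphic local diffeomorphism from $J_f$ to $J_g$. The latter is dynamical, by (K3). We let $\Omega$ be the intersection of $J_f$ with the union of all such disks.

If $J_f$ is not contained in a circle, Lemma \ref{conformal} shows that the derivative of $h$ is $\C$-linear at each point $\xi$ of Lemma \ref{dense}. These points are dense, and the last assertion follows by continuity. \qed

\subsection{Proof of Theorem \ref{hyperbolic}}

Let $\xi\in J_f\cap U$ and $r_k\to0$. By hyperbolicity and Koebe's theorem we can choose $n_k$ and $m_k$ so that, along a subsequence, $u_k$ and $v_k$ converge to injective maps. We may then take $\zeta_0=0$. The disk $D$ of Lemma \ref{blowup} is centered at $u(0)$, and $f^{n_k}(\xi)=u_k(0)\to u(0)$. Hence $\xi\in\psi_k(D)$ for large $k$. Lemma \ref{conformal} and (K3) now show that $\xi\in\Omega$. \qed

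\subsection{Proof of Corollary \ref{quadratic}}

Let $f(z)=z^2+c$. In both items $f$ is hyperbolic and $J_c$ is non-smooth. We first determine the dynamical local diffeomorphisms $\sigma$ from $J_c$ to itself.

A curve which dominates both factors and is periodic under $(f^a,f^b)$ must have $a=b$, as one sees by computing the degree of the induced self-map in two ways. Since $f$ is not conjugate to a power or to a Chebyshev polynomial, a theorem of Medvedev and Scanlon (\cite{MS}, Thm.~6.24) shows that the curve is $y=P(x)$ or $x=P(y)$, where the polynomial $P$ commutes with an iterate of $f$. Then $P$ preserves $J_c$, so $P=\pm f^j$ for some $j\geq0$, by \cite{SS}. It follows that $f^m\circ\sigma=f^n$ for some $m,n\ge0$. By Theorem \ref{hyperbolic}, every element of $\diff^{1,+}(J_c)$ satisfies such a relation near each point of $J_c$.

Suppose that $c$ is outside the Mandelbrot set. An equipotential bounds a disk $\Delta\supset J_c$ such that $f^{-1}(\Delta)$ consists of two disks with disjoint closures in $\Delta$. This identifies $f|_{J_c}$ with the shift on $\{0,1\}^{\mathbb N}$. A homeomorphism satisfying $f^m\circ\sigma=f^n$ is locally the replacement of one prefix by another. By compactness $\diff^{1,+}(J_c)\subset V$.

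Conversely, an element of $V$ is induced by conformal maps between two finite families of disjoint closed disks covering $J_c$, which are components of iterated preimages of $\overline\Delta$. As in \cite{FN}, these maps extend to an orientation preserving diffeomorphism of the sphere. This proves the first item.

In the second item $f|_{J_c}$ is conjugate to $t\mapsto2t$ on $\R/\Z$. An element of $\diff^{1,+}(J_c)$ has the form $t\mapsto2^jt+s$ near every point, with $s$ dyadic. By connectedness the slope is constant, hence equal to $1$, and the element is a dyadic rotation.

Conversely, $f^n$ is a cyclic covering between annular neighborhoods of $J_c$. Its deck transformations induce all rotations by multiples of $2^{-n}$. After shrinking the annulus they extend to orientation preserving diffeomorphisms of the sphere. \qed

\section{Examples and counterexamples}

\subsection{A diffeomorphism with a break point}\label{example}

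The polynomial $f(z)=z^2-3/4$ is geometrically finite. In the coordinate $t=z+1/2$ its second iterate is
\[
F(t)=t-2t^3+t^4.
\]
By the flower theorem, $J_f$ accumulates at $0$ along both halves of the imaginary axis, and tangentially to them. Let $\chi$ be a smooth function of $\arg t$ which equals $1$ where $\mathrm{Im}\,t\ge|t|/2$ and $0$ where $\mathrm{Im}\,t\le-|t|/2$. Put
\[
h(t)=t+\chi(t)\,(F(t)-t),\qquad h(0)=0.
\]
The derivative of $h$ differs from the identity by $O(|t|^2)$, so $h$ is a $\mathcal C^1$-diffeomorphism near $0$. If $t\neq0$ is small and $|\mathrm{Im}\,t|\le|t|/2$, both $t$ and $h(t)$ are in the Fatou set. Elsewhere $h$ equals $F$ or the identity. Thus $h$ preserves $J_f$ near $0$.

A holomorphic map which agreed with $h$ on $J_f$ near $0$ would be equal both to $F$ and to the identity. So the parabolic point does not belong to $\Omega$.

\subsection{Questions}

We do not know whether $\Omega=J_f\cap U$ when both maps are topologically Collet--Eckmann. Our argument does not control $h$ near the points at which all the limit maps $u$ or $v$ are critical.

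Theorem \ref{discrete} holds for every non-smooth Julia set, while its local version, Proposition \ref{local}, needs a hypothesis. It would be interesting to know whether the chains of Lemma \ref{chains} can really cross a fixed disk, for instance along a Julia set which is not locally connected.

\begin{thebibliography}{99}
\small

\bibitem{BE} I.~N. Baker and A. Eremenko, \emph{A problem on Julia sets}, Ann. Acad. Sci. Fenn. Ser. A I Math. 12 (1987), 229--236.

\bibitem{BMPV} R. Bam\'on, C.~G. Moreira, S. Plaza and J. Vera, \emph{Differentiable structures of central Cantor sets}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem{BLM} M. Bonk, M. Lyubich and S. Merenkov, \emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. 301 (2016).

\bibitem{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

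\bibitem{EvS} A. Eremenko and S. van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{FN} L. Funar and Yu. Neretin, \emph{Diffeomorphisms groups of tame Cantor sets and Thompson-like groups}, arXiv:1411.4855.

\bibitem{JX} Z. Ji and J. Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem{JX2} Z. Ji and J. Xie, \emph{Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi 11 (2023).

\bibitem{Lev} G. Levin, \emph{Symmetries on the Julia set}, Math. Notes 48 (1990).

\bibitem{LP} G. Levin and F. Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. 125 (1997), 2179--2190.

\bibitem{Luo} Y. Luo, \emph{On the inhomogeneity of the Mandelbrot set}, Int. Math. Res. Not. (2021).

\bibitem{MdR} R. Ma\~n\'e and L.~F. da Rocha, \emph{Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. 116 (1992).

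\bibitem{McM} C. McMullen, \emph{Hausdorff dimension and conformal dynamics II: geometrically finite rational maps}, Comment. Math. Helv. 75 (2000).

\bibitem{MS} A. Medvedev and T. Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. 179 (2014).

\bibitem{Mil} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{PRS} F. Przytycki, J. Rivera-Letelier and S. Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. 151 (2003).

\bibitem{QY} W. Qiu and Y. Yin, \emph{Proof of the Branner--Hubbard conjecture on Cantor Julia sets}, Sci. China Ser. A 52 (2009).

\bibitem{SS} W. Schmidt and N. Steinmetz, \emph{The polynomials associated with a Julia set}, Bull. London Math. Soc. 27 (1995).

\bibitem{Zal} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975).

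\end{thebibliography}

\end{document}
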